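\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Primitive groups of diagonal type are non-spreading]{A short proof that primitive groups\\of diagonal type are non-spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spreading groups form one of the classes of finite permutation groups between the $2$-transitive and the primitive groups. Bamberg, Freedman and Giudici proved that this class contains no group of diagonal type. We give a short proof of their theorem, using the classification of finite simple groups but neither computer calculations nor the Hall--Paige conjecture. The generator of the Steinberg module deals with all simple groups of Lie type at once, and a single application of column orthogonality deals with all sporadic groups but one.
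\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The synchronisation hierarchy of Ara\'ujo, Cameron and Steinberg \cite{acs} measures how close a finite primitive permutation group comes to being $2$-transitive. It includes the chain of properties
\[\text{$2$-transitive}\implies\text{spreading}\implies\text{separating}\implies\text{synchronising}\implies\text{primitive};\]
see \S\ref{sec:prel} for the definition of spreading, and \cite{cameron} for a recent survey. A synchronising group is affine, almost simple or of diagonal type. In the last case, its socle is $T^k$ for a non-abelian finite simple group $T$, and Bray, Cai, Cameron, Spiga and Zhang \cite{bccsz} showed that $k=2$. Bamberg, Giudici, Lansdown and Royle \cite{bglr} found that $\PSL_2(q)\times\PSL_2(q)$, in its diagonal action, is synchronising for $q\in\{13,17\}$ but is never spreading. Bamberg, Freedman and Giudici then obtained the general result.

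\begin{theorem}[{\cite[Theorem 1.2]{bfg}}]
\label{thm:main}
No primitive group of diagonal type is spreading.
\end{theorem}

Their proof reduces to $k=2$ by means of \cite{bccsz}, and so depends on the proof of the Hall--Paige conjecture. It then looks for subgroups $B\lhd A<T$, with $B\ne A$, such that $A=B(A\cap A^\tau)$ for all $\tau\in\Aut(T)$. This takes three propositions for the groups of Lie type, one for the alternating groups, and GAP calculations for twenty sporadic groups and the Tits group. The other six sporadic groups have no such subgroups, and are treated individually through their character tables.

In this paper, we avoid these subgroups altogether, and deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}
\label{thm:null}
Let $G$ be a primitive group of diagonal type on $\Omega$. Then there exist a non-empty proper subset $X$ of $\Omega$ and a non-zero function $f\colon\Omega\to\{0,1,-1\}$ that sums to zero on $X^g$ for every $g\in G$.
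\end{theorem}

When $k\ge3$, or when $T$ is alternating, we simply write down $X$ and $f$. When $T$ is of Lie type in characteristic $p$, we take $X$ to be the set of elements of order divisible by $p$, and $f$ to be the usual generator of the Steinberg module. There is no need to distinguish types, ranks or fields. For the Tits group and the sporadic groups other than $\mathrm{J}_2$, we use only that an element of largest prime order generates its own centraliser and is not conjugate to all of its non-identity powers. This fact, and the degrees and one pair of classes for $\mathrm{J}_2$, are all the data that we take from the \textsc{Atlas} \cite{atlas}. Like the original proof, ours relies on the classification of finite simple groups when $k=2$.

Several ingredients come from earlier work. Multisets obtained by perturbing the constant multiset are used in \cite{bfg,polar}, and orthogonality arguments for this hierarchy are developed in \cite{bglr,coherent}. The calculation in Lemma~\ref{lem:algebra} is the one by which zeros of characters give singular Cayley graphs \cite{sz}; here we need in addition a null vector with entries $0$ and $\pm1$. Corollary~\ref{cor:classes} is a variant of \cite[Lemma 2.5]{bfg}, with the choice of classes suggested in \cite[Remark 2.6]{bfg}. The Galois conjugacy proved in Lemma~\ref{lem:prime} is a special case of Brauer's theory of exceptional characters \cite{brauer}. Finally, Proposition~\ref{prop:many} uses the cliques of \cite{bccsz}, but replaces their colouring of $\Omega$ by a colouring of a small subset.

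\section{Background}
\label{sec:prel}

A multiset $J$ on a finite set $\Omega$ is given by its multiplicity function $\mu_J\colon\Omega\to\mathbb{Z}_{\ge0}$, and $|J|$ denotes the sum of the multiplicities. A multiset, or a set, is \emph{trivial} if its multiplicity function is constant or is supported on a single point.

\begin{defn}[{\cite[\S5.5]{acs}}]
\label{defn:spreading}
Let $G$ be transitive on $\Omega$. A \emph{witness} for $G$ consists of a nontrivial set $X\subseteq\Omega$ and a nontrivial multiset $J$ on $\Omega$, with $|J|$ dividing $|\Omega|$, such that $\sum_{x\in X^g}\mu_J(x)$ does not depend on $g\in G$. The group $G$ is \emph{spreading} if it has no witness.
\end{defn}

We call $(X,f)$ a \emph{null pair} for $G$ if it satisfies the conclusion of Theorem~\ref{thm:null}. It is then also a null pair for every subgroup of $G$.

\begin{lemma}
\label{lem:witness}
A transitive group $G$ of degree $|\Omega|\ge3$ with a null pair $(X,f)$ is non-spreading.
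\end{lemma}

\begin{proof}
If $X$ were a single point, then transitivity would give $f=0$. Thus $X$ is nontrivial. Each point lies in $X^g$ for the same positive number of elements $g\in G$, so summing over $g$ shows that $f$ sums to zero on $\Omega$. Hence $\mu_J:=1+f$ is non-constant and defines a multiset with $|J|=|\Omega|$. It is not supported on one point, since $\mu_J\le2<|J|$. Finally, $\sum_{x\in X^g}\mu_J(x)=|X|$ for all $g\in G$.
\end{proof}

From now on, $T$ is a non-abelian finite simple group. For $k\ge2$, let $\Omega$ be the set of right cosets of the diagonal subgroup of $T^k$. We write its points as $[x_1,\ldots,x_k]$, where $[x_1,\ldots,x_k]=[tx_1,\ldots,tx_k]$ for $t\in T$. Let $W_k(T)$ be the permutation group on $\Omega$ generated by $T^k$ acting by right multiplication, $\Aut(T)$ acting on all entries simultaneously, and $S_k$ permuting the entries. Every primitive group of diagonal type is a subgroup of some $W_k(T)$; see \cite[\S1]{lps}.

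When $k=2$, we identify $\Omega$ with $T$ via $[x_1,x_2]\mapsto x_1^{-1}x_2$. Then $W_2(T)$ is generated by left and right multiplications, automorphisms and inversion, and so consists of the maps
\begin{equation}
\label{eq:maps}
x\mapsto (x^\tau)^{\pm1}t\qquad(\tau\in\Aut(T),\ t\in T).
\end{equation}
We identify a function $f$ on $T$ with the element $\sum_{t\in T}f(t)t$ of the group algebra $\mathbb{C}T$, and write $\widehat{Y}$ for the sum of the elements of a subset $Y$ of $T$. We call $X\subseteq T$ \emph{invariant} if it is closed under inversion and under $\Aut(T)$.

\begin{lemma}
\label{lem:algebra}
Let $X$ be a non-empty invariant subset of $T$, and let $f$ be a non-zero element of $\mathbb{C}T$ with coefficients in $\{0,1,-1\}$. If the character of each irreducible constituent of the left ideal $\mathbb{C}Tf$ vanishes on $X$, then $(X,f)$ is a null pair for $W_2(T)$.
\end{lemma}

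\begin{proof}
No irreducible character vanishes at $1$, so $X\ne T$. The central element $\widehat X$ acts on an irreducible module with character $\chi$ as the scalar $\sum_{x\in X}\chi(x)/\chi(1)$. It therefore annihilates $\mathbb{C}Tf$, and in particular $\widehat Xf=0$. The coefficient of $t\in T$ in $\widehat Xf$ is $\sum_{x\in X}f(x^{-1}t)=\sum_{y\in Xt}f(y)$. By \eqref{eq:maps}, the sets $Xt$ are all of the images of $X$ under $W_2(T)$.
\end{proof}

For $s,u\in T$, let $E(s,u):=\{\chi\in\Irr(T)\mid\chi(s)\ne\chi(u)\}$.

\begin{corollary}
\label{cor:classes}
Let $s$ and $u$ be non-conjugate elements of $T$ with $\langle s\rangle=\langle u\rangle$. If all members of $E(s,u)$ vanish on a non-empty invariant set $X$, then $W_2(T)$ has a null pair.
\end{corollary}

\begin{proof}
The classes $s^T$ and $u^T$ have equal size, so the central element $f:=\widehat{s^T}-\widehat{u^T}$ acts on an irreducible module with character $\chi$ as the scalar $|s^T|(\chi(s)-\chi(u))/\chi(1)$. Hence the constituents of $\mathbb{C}Tf$ have their characters in $E(s,u)$, and Lemma~\ref{lem:algebra} applies.
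\end{proof}

The zeros that we need are supplied by two classical results. An element is \emph{$p$-singular} if its order is divisible by the prime $p$; the set of $p$-singular elements of $T$ is clearly invariant.

\begin{theorem}[{\cite[Theorems 3.15 \& 8.17]{isaacs}}]
\label{thm:zeros}
Let $\chi\in\Irr(T)$.
\begin{enumerate}[label={(\roman*)},font=\upshape]
\item \textup{(Burnside)} If $\chi(1)>1$, then $\chi(x)=0$ for some $x\in T$.
\item \textup{(Brauer--Nesbitt)} If a prime $p$ does not divide $|T|/\chi(1)$, then $\chi$ vanishes on all $p$-singular elements.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:prime}
Suppose that $T$ has a self-centralising Sylow subgroup $\langle s\rangle$ of prime order $p$, and more than one conjugacy class of elements of order $p$. Then $W_2(T)$ has a null pair.
\end{lemma}

\begin{proof}
By Sylow's Theorem, some generator $u=s^j$ of $\langle s\rangle$ is not conjugate to $s$, so $E:=E(s,u)$ is non-empty. The Galois group $\Gamma$ of the $|T|$-th cyclotomic field over $\mathbb{Q}$ permutes $E$. Let $\zeta$ be a primitive $p$-th root of unity, and for each $i$ coprime to $p$, choose $\gamma_i\in\Gamma$ mapping $\zeta$ to $\zeta^i$. Then $\chi^{\gamma_i}(x)=\chi(x^i)$ for all $\chi\in\Irr(T)$ and $x\in\langle s\rangle$.

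We claim that $\Gamma$ is transitive on $E$. Let $O\subseteq E$ be an orbit, and put
\[d:=\sum_{\chi\in O}\bigl(\chi(s)-\chi(u)\bigr)\overline{\chi(s)}.\]
This number is fixed by $\Gamma$, and $\chi(s)\equiv\chi(1)\equiv\chi(u)$ modulo $1-\zeta$ in $\mathbb{Z}[\zeta]$. Thus $d$ lies in $\mathbb{Q}\cap(1-\zeta)\mathbb{Z}[\zeta]=p\mathbb{Z}$. Since $\gamma_j$ permutes $O$, we have $\sum_{\chi\in O}|\chi(s)|^2=\sum_{\chi\in O}|\chi(u)|^2$. Using this and then column orthogonality, we obtain
\[2d=d+\overline d=\sum_{\chi\in O}|\chi(s)-\chi(u)|^2\le\sum_{\chi\in\Irr(T)}|\chi(s)-\chi(u)|^2=|C_T(s)|+|C_T(u)|=2p.\]
So $d$ is a positive multiple of $p$ and equality holds, which means that $O=E$.

Now let $X$ be the set of common zeros of the characters in $E$. These characters are nontrivial, and hence non-linear. As they are Galois conjugate, they all have the same zeros, so $X$ is non-empty by Theorem~\ref{thm:zeros}(i). Clearly $X$ is closed under inversion. If $\tau\in\Aut(T)$, then $s^\tau$ is conjugate to some $s^i$ by Sylow's Theorem, and so
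\[\chi(s^\tau)-\chi(u^\tau)=\bigl(\chi(s)-\chi(u)\bigr)^{\gamma_i}\ne0\quad\text{for all }\chi\in E.\]
Thus $\Aut(T)$ preserves $E$, and therefore $X$. Corollary~\ref{cor:classes} completes the proof.
\end{proof}

\section{Null pairs for groups of diagonal type}
\label{sec:simple}

We first treat $k\ge3$, where the structure of $T$ plays almost no role. For $k=2$, we then take in turn the groups of Lie type, the alternating groups and the sporadic groups, counting the Tits group ${}^2F_4(2)'$ with the last of these.

\begin{proposition}
\label{prop:many}
If $k\ge3$, then $W_k(T)$ has a null pair.
\end{proposition}

\begin{proof}
Call an orbit of one of the $k$ simple factors of $T^k$ a \emph{line}. The group $W_k(T)$ permutes the lines, and each has $|T|<|\Omega|$ points. It therefore suffices to find a non-zero $f\colon\Omega\to\{0,1,-1\}$ that sums to zero on every line.

As $T$ is not a $2$-group, it has a subgroup $C=\langle c\rangle$ of odd prime order $p$. Choose non-zero $a_1,\ldots,a_k\in\mathbb{F}_p$ with sum zero: use pairs $1,-1$, together with one triple $1,1,-2$ if $k$ is odd. Give each point $[c^{m_1},\ldots,c^{m_k}]$ the colour $\sum_ia_im_i\in\mathbb{F}_p$, and leave all other points uncoloured. This is well defined, as the $m_i$ are determined up to adding a common constant. Let $f$ be $1$ on the points of colour $0$, $-1$ on those of colour $1$, and $0$ elsewhere.

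A line through a coloured point $[c^{m_1},\ldots,c^{m_k}]$ is obtained by letting one entry, say the $i$-th, range over $T$. The resulting point is coloured exactly when this entry lies in $C$, and since $a_i\ne0$, each colour occurs once. So every line contains either each colour once or no coloured point, and in both cases $f$ sums to zero on it.
\end{proof}

\begin{proposition}
\label{prop:lie}
If $T$ is a simple group of Lie type, other than ${}^2F_4(2)'$, then $W_2(T)$ has a null pair.
\end{proposition}

\begin{proof}
Let $p$ be the defining characteristic, and take the usual split $(B,N)$-pair of $T$ (see \cite[Ch.~8 \& 13]{carter}). Thus $B=U\rtimes H$, where $U$ is a Sylow $p$-subgroup of $T$ and $H=B\cap N$. For $w$ in the Weyl group $N/H$, let $\ell(w)$ be its length and $n_w\in N$ a representative, and put
\[f:=\sum_{w\in N/H}(-1)^{\ell(w)}n_w\widehat B.\]
The cosets $n_wB$ are distinct, so $f$ is non-zero and has coefficients in $\{0,1,-1\}$. Steinberg's theorem \cite{steinberg} states that $\mathbb{C}Tf$ is irreducible of dimension $|U|$ (see \cite[Theorem 2.1]{geck} for this formulation). By Theorem~\ref{thm:zeros}(ii), its character vanishes on the set $X$ of $p$-singular elements. Now apply Lemma~\ref{lem:algebra}.
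\end{proof}

\begin{proposition}
\label{prop:alt}
If $T=A_n$ with $n\ge5$, then $W_2(T)$ has a null pair.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:lie} covers $A_6\cong\PSL_2(9)$, so we may assume that $\Aut(T)=S_n$. Let $X$ be a point stabiliser in the natural action of $T$. By \eqref{eq:maps}, each image of $X$ has the form $X_{ij}:=\{x\in T\mid i^x=j\}$. Let $V$ be the regular Klein four-group on $\{1,2,3,4\}$, and let $c:=(1\,2\,3)$. Each of the cosets $V$ and $Vc$ meets $X_{ij}$ in one element if $i,j\le4$, in four elements if $i=j>4$, and in none otherwise. Hence $(X,\widehat V-\widehat Vc)$ is a null pair.
\end{proof}

\begin{proposition}
\label{prop:sporadic}
If $T$ is a sporadic simple group or ${}^2F_4(2)'$, then $W_2(T)$ has a null pair.
\end{proposition}

\begin{proof}
The largest prime divisor $p$ of $|T|$ divides $|T|$ exactly once. Unless $T=\mathrm{J}_2$, the \textsc{Atlas} \cite{atlas} lists two classes $p\mathrm{A}$ and $p\mathrm{B}$ with centralisers of order $p$ (see Table~\ref{table:primes}), and so Lemma~\ref{lem:prime} applies.

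For $T=\mathrm{J}_2$, take $s\in5\mathrm{A}$, so that $s^2\in5\mathrm{B}$. There are seven irreducible characters of degree coprime to $7$, and their degrees are $1$, $36$, $90$, $160$, $225$, $288$ and $300$. As these degrees are distinct, the seven characters are rational-valued, and so none lies in $E(s,s^2)$. By Theorem~\ref{thm:zeros}(ii), every member of $E(s,s^2)$ therefore vanishes on the $7$-singular elements, and Corollary~\ref{cor:classes} applies.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{The largest prime divisor $p$ of $|T|$. Elements of order $p$ have centralisers of order $p$. They form three classes in $\mathrm{J}_1$, $\mathrm{J}_4$ and $\mathrm{Ly}$, and two classes in the other groups listed.}
\label{table:primes}
\begin{tabular}{cl@{\qquad\qquad}cl}
\hline
$p$ & $T$ & $p$ & $T$\\
\hline
$11$ & $\mathrm{M}_{11}$, $\mathrm{M}_{12}$, $\mathrm{M}_{22}$, $\mathrm{HS}$, $\mathrm{McL}$ & $31$ & $\mathrm{O'N}$, $\mathrm{Th}$\\
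$13$ & ${}^2F_4(2)'$, $\mathrm{Suz}$, $\mathrm{Fi}_{22}$ & $43$ & $\mathrm{J}_4$\\
$17$ & $\mathrm{He}$ & $47$ & $\mathbb{B}$\\
$19$ & $\mathrm{J}_1$, $\mathrm{J}_3$, $\mathrm{HN}$ & $67$ & $\mathrm{Ly}$\\
$23$ & $\mathrm{M}_{23}$, $\mathrm{M}_{24}$, $\mathrm{Co}_1$, $\mathrm{Co}_2$, $\mathrm{Co}_3$, $\mathrm{Fi}_{23}$ & $71$ & $\mathbb{M}$\\
$29$ & $\mathrm{Ru}$, $\mathrm{Fi}_{24}'$ & & \\
\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorems~\ref{thm:null} and \ref{thm:main}]
Let $G$ be primitive of diagonal type, so that $G\le W_k(T)$ for some $T$ and some $k\ge2$. If $k\ge3$, then $W_k(T)$ has a null pair by Proposition~\ref{prop:many}. If $k=2$, then it has one by the classification of finite simple groups and Propositions~\ref{prop:lie}--\ref{prop:sporadic}. This is also a null pair for $G$, which proves Theorem~\ref{thm:null}. By Lemma~\ref{lem:witness}, $G$ is non-spreading.
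\end{proof}

\end{document}
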